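# Extremal statistics of gapped sequence alignment beyond the independent score approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed expression is derived for the parameter $\lambda$ that governs the statistical significance of gapped local alignments of two random sequences. It applies to symmetric two-valued scoring matrices with a gap cost of half the mismatch cost, allows unequal letter frequencies, and retains all correlations between the local scores. Away from the log-linear transition its error is proved to be $O(p\log(1/p))$, where $p$ is the match probability. For equal frequencies it reduces to the formula that Bundschuh obtained by neglecting the correlations. The same method gives an explicit $p$-value bound for every query, alphabet and sequence length.

## I. INTRODUCTION

Local sequence alignment [1] is the standard way of detecting that two DNA or protein sequences are related. Unrelated sequences also have a best alignment, so a score means little until one knows how likely it is to arise by chance. In the logarithmic phase [2] this probability decays exponentially in the score, and every significance estimate rests on its decay constant $\lambda$. Without gaps, $\lambda$ solves an elementary equation [3]. With gaps, it is the root of a limiting generating function [4,5] which cannot in general be evaluated. Analytical approximations exist when gaps are rare [6,7], and otherwise $\lambda$ is estimated by simulation [8,9].

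Bundschuh [10] found a closed equation for $\lambda$ that allows arbitrarily frequent gaps. He took the gap cost to be half the mismatch cost and replaced the local scores by independent random variables. This turns alignment into an asymmetric exclusion process, whose generating function he extrapolated from small systems. The independent model is by now well understood [11–13]. In real sequences, however, $MN$ local scores are generated by only $M+N$ letters. The mean length of the longest common subsequence is known to agree with the independent model to leading order for large alphabets [14]. For $\lambda$, which is a large deviation quantity, the support for the approximation has to our knowledge been numerical only.

In this paper we keep the correlations. Let $\pi_a$ be the frequency of the letter $a$, let $q_a$ be the probability that a random letter matches $a$, and let $p=\sum_a\pi_aq_a$. For mismatch cost $\mu$ we prove that $\lambda$ is given by the positive root of

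$$
\sum_a\pi_a\,\frac{1+(q_a/\sqrt p)\,e^{\lambda(1+\mu)/2}}{1+(q_a/\sqrt p)\,e^{-\lambda(1+\mu)/2}}=e^{\lambda\mu/2}\tag{1}
$$

up to an error $O(p\log(1/p))$, provided that $\max_aq_a/p$ is bounded and the root is bounded away from zero. An error bound $O(p^{1/4}\log(1/p))$ holds uniformly in $\mu$, including the transition. For equally frequent letters, Eq. (1) is Bundschuh's equation, which is thereby established for real sequences with a controlled error. For unequal frequencies his equation can be off by order $\sqrt p$, and Eq. (1) supplies the correction. We also prove a non-asymptotic bound. It implies that his equation, with the alphabet size $c$ replaced by $c-\sqrt c$, gives a conservative $p$-value for *every* query against a uniformly random sequence.

Our main tool is a Bernoulli walk on the boundary of the alignment lattice. Such stationary boundaries are standard for models with independent weights [11,15]. They were used to compute generating functions and large deviations in Refs. [16–18], and for inhomogeneous weights in Ref. [19]. The new ingredients are a sum rule that holds for each fixed pair of sequences, and a way of using it to count the effect of repeated letters.

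Sec. II reviews the alignment problem. Sec. III introduces the boundary walk and the sum rule. In Sec. IV we calculate the generating function, and in Sec. V we apply it to alignment significance. Sec. VI lists what remains open. Three technical arguments are given in the appendices.

## II. REVIEW OF SEQUENCE ALIGNMENT

### A. The scoring system

Consider sequences $x_1\ldots x_M$ and $y_1\ldots y_N$ over a finite alphabet. Unless stated otherwise, all letters are drawn independently with frequencies $\pi_a>0$. Let $a\sim b$ be any symmetric relation between letters, and use the scoring matrix

$$
s_{a,b}=\begin{cases}1&a\sim b\\-\mu&\text{otherwise}\end{cases}\tag{2}
$$

with $\mu>0$. The usual match–mismatch matrix is the case in which $a\sim b$ means $a=b$. We write

$$
q_a=\sum_{b\sim a}\pi_b,\qquad p=\sum_a\pi_aq_a>0 .\tag{3}
$$

Each gap costs $\delta=\mu/2$. This also covers $\delta<\mu/2$, since a mismatch is then worse than two gaps and $\mu$ may be replaced by $2\delta$.

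We refer to positions in $x$ as rows and to positions in $y$ as columns. The largest number of matches in an alignment of $x_1\ldots x_i$ with $y_1\ldots y_j$ obeys

$$
h(i,j)=\max\{h(i-1,j-1)+\mathbf 1[x_i\sim y_j],\ h(i-1,j),\ h(i,j-1)\}\tag{4}
$$

with $h(i,0)=h(0,j)=0$. An alignment with $r$ matches and $r'$ mismatches has $i+j-2r-2r'$ gaps. The global alignment score is therefore

$$
(1+\mu)\,h(i,j)-\tfrac{\mu}{2}(i+j).\tag{5}
$$

The local score $\Sigma$ is the largest global score of a substring of $x$ with a substring of $y$.

### B. Significance estimation using global alignment

For $z\ge1$ define

$$
Z(i,j)=\langle z^{h(i,j)}\rangle,\qquad \Phi(z)=\lim_{n\to\infty}Z(n,n)^{1/2n}.\tag{6}
$$

Concatenating alignments shows that $Z$ is supermultiplicative, so the limit exists and equals the supremum over $n$. Since $Z(i,j)^2=Z(i,j)Z(j,i)\le Z(i+j,i+j)$, we have

$$
Z(i,j)\le\Phi^{\,i+j}.\tag{7}
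$$

The function

$$
f(\lambda')=\log\Phi\big(e^{\lambda'(1+\mu)}\big)-\lambda'\mu/2\tag{8}
$$

is convex and vanishes at zero. It is at least $(\lambda'+\log p)/2$, because $Z(n,n)\ge(pz)^n$. We define $\lambda$ as the supremum of all $\lambda'>0$ with $f(\lambda')<0$, and as zero if there are none. If $\lambda>0$, then

$$
-\frac1S\log\Pr\{\Sigma\ge S\}\to\lambda\tag{9}
$$

as $S\to\infty$ with $\min(M,N)/S\to\infty$ and $\log(MN)/S\to0$. This characterization is known [4,5], and App. A gives a short proof in our notation.

In the independent model, the indicators $\mathbf 1[x_i\sim y_j]$ are replaced by independent variables of mean $p$. Bundschuh's result is that $\Phi$ then equals

$$
\phi_B(z)=\frac{1+\sqrt{pz}}{1+\sqrt{p/z}} .\tag{10}
$$

## III. GLOBAL ALIGNMENT WITH A RANDOM BOUNDARY

### A. The boundary walk

Fix $z>1$, $u>0$, and both sequences. Take $x$ to be infinite, with $q_{x_i}>0$ infinitely often; a finite sequence can always be so extended. Attach to the rows independent variables $w_i\in\{0,1\}$ with

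$$
\Pr\{w_i=1\}/\Pr\{w_i=0\}=u\,q_{x_i},\tag{11}
$$

and let $W(k)=w_1+\dots+w_k$. We define

$$
g_j(k)=h(k,j)-W(k),\qquad H_j=\max_{k\ge0}g_j(k),\qquad R_j=\{i\ge1:\ g_j(i-1)=H_j,\ w_i=0\}.\tag{12}
$$

Since $h(k,j)\le j$ and $W(k)\to\infty$ almost surely, the maximum is attained at finitely many $k$. Also $H_0=0$ and $0\le H_j\le j$.

By Eq. (4), $h(k,j+1)$ is the maximum of $h(k,j)$ and the numbers $h(i-1,j)+1$ with $i\le k$ and $x_i\sim y_{j+1}$. As $W$ is nondecreasing, $H_{j+1}$ is the maximum of $H_j$ and the numbers $g_j(i-1)+1-w_i$ with $x_i\sim y_{j+1}$. Hence

$$
H_{j+1}=H_j+I_{y_{j+1}}(R_j),\qquad I_b(R)\equiv\mathbf 1[x_i\sim b\text{ for some }i\in R].\tag{13}
$$

Thus $R_j$ is the set of rows in which a new match raises the maximum. We drop the index $j$ when it is fixed.

### B. A sum rule

For every row $i$ put $R_{<i}=\{k<i:\ w_k=0,\ g(k-1)=g(i-1)\}$. This set depends only on the rows before $i$. If $i\in R$, it consists of the elements of $R$ before $i$.

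For every nonnegative function $\Xi$ of a finite set of rows,

$$
\Big\langle z^{H}\sum_{i\in R}q_{x_i}\,\Xi(R_{<i})\Big\rangle_w=\frac1u\,\big\langle z^H\,\Xi(R)\big\rangle_w .\tag{14}
$$

To prove this, take a configuration $w$ and a row $i\in R$ with $q_{x_i}>0$, and change $w_i$ from 0 to 1. This leaves $g(k)$ unchanged for $k<i$ and lowers it by one for $k\ge i$. Therefore $H$ is unchanged, $i-1$ becomes the last point at which $g$ is maximal, and the new $R$ is the old $R_{<i}$.

Conversely, take any configuration and let $i-1$ be the last point at which $g$ is maximal. Then $g(i)<g(i-1)$, which forces $w_i=1$. Changing $w_i$ to 0 raises $g$ by one where it was at most $H-1$. So $H$ is again unchanged, and now $i\in R$.

The two operations are inverse to each other, and the first multiplies the probability by $uq_{x_i}$. This proves Eq. (14). No randomness of $x$ or $y$ has been used.

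### C. The independent model revisited

The argument also applies to the independent model, with $q_{x_i}=p$. There the maximum rises with probability $1-(1-p)^{|R|}=\sum_{i\in R}p(1-p)^{|R_{<i}|}$. Let $F=\langle z^H\rangle$ and $Q=\langle z^H[1-(1-p)^{|R|}]\rangle$. Eq. (14) gives $Q=(F-Q)/u$, so each new column multiplies $F$ by $1+(z-1)/(1+u)$. At $u=\sqrt{z/p}$ this factor is exactly $\phi_B$.

For real sequences, the chance of a new match depends on the letters in $R$, and these are correlated with $R$ itself. We now have to control this correlation.

## IV. THE GENERATING FUNCTION

### A. An upper bound for a fixed sequence

Keep $x$ fixed, let $y$ be random, and put $\Psi_j=\langle z^{H_j}\rangle_w$. The probability that $y_{j+1}$ raises the maximum is at most $\sum_{i\in R_j}q_{x_i}$. Eq. (14) with $\Xi=1$ therefore gives

$$
\langle\Psi_{j+1}\rangle_{y_{j+1}}\le B\,\Psi_j,\qquad B=1+\frac{z-1}{u}.\tag{15}
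$$

On the other hand, $H_j\ge g_j(k)$ implies for every $k$ that

$$
\Psi_j\ge z^{h(k,j)}\prod_{i=1}^kA_{x_i}^{-1},\qquad A_a=\frac{1+uq_a}{1+uq_a/z}.\tag{16}
$$

Since $\Psi_0=1$, every fixed $x$ and every $u>0$ satisfy

$$
\langle z^{h(k,j)}\rangle_y\le B^{\,j}\prod_{i=1}^kA_{x_i}.\tag{17}
$$

### B. Two random sequences

Write $\theta=\log z$, $\tau=\min(\theta,1)$ and $L=\log(1/p)$. In the rest of this section we assume

$$
\max_aq_a\le Kp,\qquad \theta\ge\theta_p\equiv p^{1/4}L,\tag{18}
$$

and that $p$ is below a threshold depending only on $K$. All constants $C,C_0,C_1,\ldots$, including those implied by $O(\cdot)$, depend at most on $K$. For $c$ equally frequent letters and the match–mismatch matrix, $p=1/c$ and $K=1$.

Choose $u=\sqrt{z/p}$ and define

$$
\kappa_a=\frac{q_a}{\sqrt{pz}},\qquad \phi(z)=\sum_a\pi_a\frac{1+z\kappa_a}{1+\kappa_a}.\tag{19}
$$

Then $uq_a=z\kappa_a$, $\sum_a\pi_a\kappa_a=1/u$ and $\kappa_a\le K\sqrt{p/z}$. Consequently

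$$
(1-K\sqrt p)\,2\sqrt p\,\sinh(\theta/2)\le\phi-1\le2\sqrt p\,\sinh(\theta/2).\tag{20}
$$

We work in a reweighted ensemble, denoted by $\langle\cdot\rangle_*$. The letters of $y$ keep their law, while the pairs $(x_i,w_i)$ are independent with

$$
\Pr\{x_i=a,w_i=0\}=\omega_a\equiv\frac{\pi_a}{\phi\,(1+\kappa_a)},\qquad\Pr\{x_i=a,w_i=1\}=z\kappa_a\omega_a .\tag{21}
$$

This is compatible with Eq. (11). It is chosen so that $\langle z^{-w_i}\mathbf 1[x_i=a]\rangle_*=\pi_a/\phi$, whence $\langle z^{g_j(k)}\rangle_*=Z(k,j)\phi^{-k}$. We will compare

$$
F_j=\langle z^{H_j}\rangle_*\qquad\text{and}\qquad G_j=\sum_{k\ge0}Z(k,j)\,\phi^{-k}.\tag{22}
$$

A maximum is at most a sum, so $F_j\le G_j$. Each term of $G_j$ is at most $F_j$ and at most $z^j\phi^{-k}$. Eq. (20) gives $\log\phi\ge\sqrt p\,\theta/4$, so the terms with $k\ge4j/\sqrt p$ add up to at most $\phi/(\phi-1)\le1+2/(\sqrt p\,\theta)$. Since $F_j\ge1$,

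$$
F_j\le G_j\le\frac{j+1}{p}\,F_j .\tag{23}
$$

### C. Adding one letter

We now show that each column multiplies $F_j$ by nearly $\phi$. Fix $y_1,\ldots,y_j$, let $\langle\cdot\rangle$ for the moment denote the average over $(x,w)$ with the law (21), and put $F=\langle z^H\rangle$. Let $0\le\Xi\le1$ be a function of a set of rows and of the letters in these rows. Define

$$
P_a[\Xi]=\Big\langle z^H\sum_{i\in R}\mathbf 1[x_i=a]\,\Xi(R_{<i})\Big\rangle,\qquad n_b[\Xi]=\sum_{a\sim b}P_a[\Xi].\tag{24}
$$

The sum rule reads

$$
\sum_b\pi_b\,n_b[\Xi]=\sum_aq_aP_a[\Xi]=\frac1u\langle z^H\Xi(R)\rangle .\tag{25}
$$

The quantity $n_b[1]$ counts all rows of $R$ that match $b$, while $m_b\equiv n_b[I_b]$ counts all but the first. Hence $\langle z^HI_b(R)\rangle=n_b[1]-m_b$. By Eqs. (13) and (25),

$$
\sum_b\pi_b\,\langle z^{H_{j+1}}\rangle\big|_{y_{j+1}=b}=F+(z-1)\Big(\frac Fu-\sum_b\pi_bm_b\Big).\tag{26}
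$$

The leading term $F/u$ is exact. Only the repeated matches $m_b$ need to be estimated.

**Erasing a row.** Erase row $i$ by deleting its matches and setting $w_i=0$. Let $T_i$ be the event that $g$ is then maximal at $i-1$. This event does not depend on $(x_i,w_i)$. If $w_i=0$, erasing can only lower $g$, and it leaves $g(i-1)$ unchanged. Thus $i\in R$ implies $w_i=0$ and $T_i$.

Suppose conversely that $w_i=0$ and $T_i$ hold but $i\notin R$. Then $g_j(k)>g_j(i-1)$ for some $k\ge i$, and an optimal alignment for $h(k,j)$ must match $x_i$ with some $y_l$. Splitting this alignment at $(i,l)$ gives

$$
V(i,l)\ge g_j(i-1)-g_{l-1}(i-1).\tag{27}
$$

Here $V(i,l)$ is the maximum over $k\ge i$ of the largest number of matches between $x_{i+1}\ldots x_k$ and $y_{l+1}\ldots y_j$, minus $W(k)-W(i)$.

Fix a cutoff

$$
\ell=\big\lceil C_0L/(\tau^2\sqrt p)\big\rceil ,
$$

with the absolute constant $C_0\ge1$ chosen in App. B. Let $Y$ be the set of letters that match at least one of the last $\ell$ letters of $y_1\ldots y_j$. Let $E_i$ be the event that Eq. (27) holds for some $1\le l\le j-\ell$. It too is independent of $(x_i,w_i)$. We have shown that if $x_i\notin Y$, $w_i=0$ and $T_i$ hold, then $i\in R$ or $E_i$ occurs.

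Define the finite sums

$$
\Gamma[\Xi]=\sum_i\big\langle z^{g(i-1)}\,\Xi(R_{<i})\,\mathbf 1_{T_i}\big\rangle,\qquad D=\sum_i\big\langle z^{g(i-1)}\,\mathbf 1_{E_i}\big\rangle .
$$

Averaging over $(x_i,w_i)$ in each term of Eq. (24) gives

$$
P_a[\Xi]\le\omega_a\Gamma[\Xi]\quad\text{for all }a,\qquad P_a[\Xi]\ge\omega_a\,(\Gamma[\Xi]-D)\quad\text{for }a\notin Y.\tag{28}
$$

**Eliminating $\Gamma$.** Put $\bar\omega=\sum_aq_a\omega_a$ and $\eta=\bar\omega^{-1}\sum_{a\in Y}q_a\omega_a$. By Eq. (21),

$$
\bar\omega=\frac p\phi\big[1+O(\sqrt{p/z})\big],\qquad\sum_{a\sim b}\omega_a=\frac{q_b}{\phi}\big[1+O(\sqrt{p/z})\big].
$$

The letters of $Y$ have total frequency at most $\ell Kp$. Thus $\eta\le2K^2\ell p$, which is at most $1/2$ for small $p$ by Eq. (18).

Abbreviate $X=\langle z^H\Xi(R)\rangle$. Inserting Eq. (28) into Eq. (25) yields

$$
\frac{X}{u\bar\omega}\le\Gamma[\Xi]\le\frac{X}{(1-\eta)\,u\bar\omega}+D .
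$$

Substituting this back into Eq. (28) gives

$$
t_b^-X-D\le n_b[\Xi]\le t_b^+X+D,\tag{29}
$$

where

$$
t_b^-=\frac1{u\bar\omega}\sum_{a\sim b,\ a\notin Y}\omega_a,\qquad t_b^+=\frac1{(1-\eta)\,u\bar\omega}\sum_{a\sim b}\omega_a .
$$

We use Eq. (29) twice. For $\Xi=1$ we have $X=F$. For $\Xi=I_b$ we have $X=n_b[1]-m_b$. Solving for $m_b$ gives

$$
\gamma(t_b^-)F-D\le m_b\le\gamma(t_b^+)F+D,\qquad\gamma(t)=\frac{t^2}{1+t}.\tag{30}
$$

It remains to replace $t_b^\pm$ by $\kappa_b$. The number $t_b=(1-\eta)t_b^+$ equals $\kappa_b[1+O(\sqrt{p/z})]$ and lies between $t_b^-$ and $t_b^+$. Moreover,

$$
\sum_b\pi_b(t_b-t_b^-)=\frac\eta u,\qquad\sum_b\pi_b(t_b^+-t_b)=\frac{\eta}{(1-\eta)u}.
$$

All of $t_b^\pm$ and $\kappa_b$ are $O(\sqrt{p/z})$, and $\gamma'(t)\le2t$. Using $\ell\ge p^{-1/2}$, we find

$$
\Big|\sum_b\pi_bm_b-F\sum_b\pi_b\gamma(\kappa_b)\Big|\le C_1\frac{\ell p^2}{z}F+D
$$

with some $C_1\ge1$.

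Now $1+(z-1)\sum_b\pi_b[\kappa_b-\gamma(\kappa_b)]=\phi$ and $(z-1)/z\le\tau$. Inserting the last estimate into Eq. (26) and averaging over $y_1,\ldots,y_j$, we obtain

$$
|F_{j+1}-\phi F_j|\le\frac\varepsilon2F_j+z\,\overline D_j,\qquad\varepsilon\equiv2C_1\tau\ell p^2 .\tag{31}
$$

Here $\overline D_j$ is the average of $D$. Note that $2p^2\le\varepsilon\le CLp^{3/2}/\tau$.

### D. The limit of long sequences

The term $\overline D_j$ is small because Eq. (27) requires two nearly optimal alignments to stay in different rows over at least $\ell$ columns. Let $J=\lceil(z/p)^3\rceil$. In App. B we prove that

$$
z\,\overline D_j\le p^2F_j\tag{32}
$$

for $j\le J$, provided that $F_{j'+1}\ge(\phi-\varepsilon)F_{j'}$ for all $j'<j$. Eqs. (31) and (32) give $|F_{j+1}-\phi F_j|\le\varepsilon F_j$, which supplies this hypothesis for the next step. By induction from $F_0=1$,

$$
(\phi-\varepsilon)^J\le F_J\le(\phi+\varepsilon)^J .\tag{33}
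$$

To bound $\Phi$ from above, cut an alignment after column $j$. For a fixed cutting row the two parts use disjoint letters, so

$$
Z(k,j+j')\le\sum_{k'=0}^kZ(k',j)\,Z(k-k',j').
$$

Hence $G_{j+j'}\le G_jG_{j'}$. Since $Z(n,n)\le\phi^nG_n$, Eqs. (23) and (33) imply

$$
\Phi^2\le\phi\,G_J^{1/J}\le\phi\,(\phi+\varepsilon)\Big(\frac{J+1}{p}\Big)^{1/J}.
$$

To bound $\Phi$ from below, we may assume $\Phi\le\phi-\varepsilon$. Eq. (7) then gives $F_J\le G_J\le\Phi^J\phi/\varepsilon$, so that

$$
\Phi\ge(\phi-\varepsilon)\,(\varepsilon/\phi)^{1/J}.
$$

In both bounds the last factor is $1+O(J^{-1}\log(z/p))$. As $\phi\le2\sqrt z$, this shifts the bounds on $\Phi$ by less than $p^2$. We conclude that $|\Phi-\phi|\le2\varepsilon$.

**Result 1.** *For every $K\ge1$ there are $p_0>0$ and $C$ with the following property. If $p\le p_0$ and $\max_aq_a\le Kp$, then for all $z$ with $\log z\ge p^{1/4}\log(1/p)$,*

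$$
\left|\,\Phi(z)-\sum_a\pi_a\frac{1+q_a\sqrt{z/p}}{1+q_a/\sqrt{pz}}\,\right|\le C\,\frac{p^{3/2}\log(1/p)}{\min(\log z,1)} .\tag{34}
$$

The error does not grow with $z$, although $\Phi$ does. The result therefore covers both frequent and rare gaps.

## V. IMPLICATIONS FOR SEQUENCE ALIGNMENT

### A. Statistical significance

Replacing $\Phi$ by $\phi$ in the condition $f(\lambda)=0$ gives Eq. (1). In App. C we show that this equation has at most one positive root, and that it has one exactly when

$$
\frac{\mu}{1+\mu}>2\sum_a\frac{\pi_aq_a}{\sqrt p+q_a}.
$$

Call the root $\lambda_*$, and set $\lambda_*=0$ if there is none. The same appendix converts Eq. (34) into an error bound for the root.

**Result 2.** *For every $K\ge1$ there are $p_0>0$ and $C$ with the following property. If $p\le p_0$ and $\max_aq_a\le Kp$, then*

$$
|\lambda-\lambda_*|\le3\,p^{1/4}\log(1/p)\qquad\text{for all }\mu>0.\tag{35}
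$$

*If in addition $\lambda_*\ge2p^{1/4}\log(1/p)$, then*

$$
|\lambda-\lambda_*|\le C\,\frac{p\log(1/p)}{\min(\lambda_*,1)^3}\;e^{-\lambda_*(1+\mu)/2}.\tag{36}
$$

Two regimes illustrate the accuracy as $p\to0$.

- **Frequent gaps.** Let $\mu=2\nu\sqrt p$ with fixed $\nu>1$. Then $\lambda_*$ tends to the positive root $\lambda_0$ of $2\sinh(\lambda_0/2)=\nu\lambda_0$, far below the value $\log(1/p)$ for unbroken runs of matches. Eq. (1) gives $\lambda_0$ and also the correction of order $\sqrt p$ correctly.
- **Rare gaps.** Let $\mu$ be fixed. Then $\lambda_*=\log(1/p)-(2+o(1))p^{\mu/2}$, while the error is $O(p^{(3+\mu)/2}\log(1/p))$.

If $q_a=p$ for all letters, then $\phi=\phi_B$. For $c$ equally frequent letters and the match–mismatch matrix, the correlations between local scores thus change $\lambda$ by at most $O(c^{-1}\log c)$ away from the transition.

### B. Unequal letter frequencies

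For unequal frequencies one might simply insert the match probability $p$ into Eq. (10). Result 1 shows what this misses. Let

$$
\chi=p^{-2}\sum_a\pi_a(q_a-p)^2 .
$$

Expanding $\phi-1=(z-1)\sum_a\pi_a\kappa_a/(1+\kappa_a)$ in the $\kappa_a$ gives

$$
\Phi(z)=\phi_B(z)-\chi\,p\,(1-1/z)+O\big(p^{3/2}L/\tau\big).\tag{37}
$$

Let $\lambda_B$ be the root obtained from $\phi_B$, and take $\mu=2\nu\sqrt p$ with fixed $\nu>1$. Linearizing Eq. (1) around $\lambda_B$ and using Eq. (36) yields

$$
\lambda-\lambda_B=\frac{\chi\,e^{-\lambda_0/2}}{\frac12\coth(\lambda_0/2)-1/\lambda_0}\,\sqrt p+O\big(p\log(1/p)\big),\tag{38}
$$

where the implied constant also depends on $\nu$. For fixed $\chi>0$ and small $p$, the independent model underestimates $\lambda$ by an amount of order $\sqrt p$. This is much larger than the error of Eq. (1).

### C. A bound for a given query

In a database search the query is fixed, and its length is finite. Sec. IV A handles this situation without any assumption on $p$ or $K$.

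Take any $\lambda'>0$ and set

$$
z=e^{\lambda'(1+\mu)},\qquad\xi=e^{\lambda'\mu/2},\qquad u=\frac{z-1}{\xi-1},
$$

so that $B=\xi$. By Eq. (15), $\Psi_j\xi^{-j}$ is a nonnegative supermartingale starting at 1. The probability that it ever reaches a level $v$ is therefore at most $1/v$.

If the score (5) is at least $S$ at some point $(k,j)$, then $z^{h(k,j)}\xi^{-k-j}\ge e^{\lambda'S}$. Eq. (16) then gives

$$
\Psi_j\,\xi^{-j}\ge e^{\lambda'S}\prod_{i\le k}\frac{\xi}{A_{x_i}} .
$$

Summing over the $MN$ possible starting points of a local alignment proves the following.

**Result 3.** *For every query $x_1\ldots x_M$, a random sequence $y_1\ldots y_N$, and all $\lambda',S>0$,*

$$
\Pr\{\Sigma\ge S\}\le N\,e^{-\lambda'S}\sum_{i=1}^M\ \max_{i\le k\le M}\ \prod_{l=i}^k\frac{A_{x_l}}{\xi},\tag{39}
$$

*with $A_a$ as in Eq. (16) and $z,\xi,u$ as above.*

Larger gap costs only lower $\Sigma$. The bound thus holds for any gap cost of at least $\mu/2$ per gap letter, including affine costs.

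If $q_a=p$ for all letters, then $A_a\le\xi$ is equivalent to

$$
p\,(z-1)(1-\xi/z)\le(\xi-1)^2 ,\tag{40}
$$

and under this condition $\Pr\{\Sigma\ge S\}\le MNe^{-\lambda'S}$. For comparison, a first moment bound over chains of matches, in the spirit of Refs. [5,20], requires the stronger condition $pz\le(\xi-1)^2$. For small $p$ that condition can be met only if $\mu\gtrsim e\sqrt p$, whereas Eq. (40) can be met down to $\mu\approx2\sqrt p$.

Now let $\lambda'$ be a positive root of Bundschuh's equation $\phi_B(z)=\xi$ with $p$ replaced by $p'$. That equation implies

$$
(\xi-1)^2=p'(z-\xi)(1-\xi/z),\qquad z-\xi=\frac{z-1}{1+\sqrt{p'/z}} .
$$

So Eq. (40) holds if $p(1+\sqrt{p'})\le p'$, which is true for $p'=p/(1-\sqrt p)$. For $p=1/c$ this replaces $c$ by $c-\sqrt c$, as announced in Sec. I.

For small alphabets it is better to use Eq. (40) directly. With $c=4$, $\mu=4$ and $\delta=2$, substitution shows that it holds at $\lambda'=1.23$. The independent model gives $\lambda_B\approx1.27$.

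## VI. CONCLUDING REMARKS

We have evaluated the significance parameter of gapped local alignment for real random sequences, with a proved error, in a range that extends from rare to frequent gaps. Eq. (1) justifies the exclusion process result for large alphabets and extends it to unequal frequencies and general match relations. Eq. (39) gives a rigorous $p$-value for a given query.

Results 1 and 2 are asymptotic in $p$. We have not evaluated their constants, so at $c=4$ or $c=20$ only Result 3 is quantitative. We do not know whether the logarithm in Eq. (34) is necessary. Our estimates determine neither the exponent with which $\lambda$ vanishes at the transition nor the prefactor of the exponential tail. For $\delta>\mu/2$ we have only a one-sided bound. A sum rule like Eq. (14) for scoring matrices with more than two values would be the natural next step toward protein alignment.

## APPENDIX A: THE TAIL OF THE LOCAL SCORE

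Here we prove Eq. (9), assuming $\lambda>0$. For $0<\lambda'<\lambda$, convexity gives $f(\lambda')<0$. We apply Markov's inequality and Eq. (7) to every pair of substrings and obtain

$$
\Pr\{\Sigma\ge S\}\le MN\,e^{-\lambda'S}\sum_{i,j\ge0}e^{(i+j)f(\lambda')}=\frac{MN\,e^{-\lambda'S}}{(1-e^{f(\lambda')})^2}.
$$

For $\lambda'>\lambda$, convexity gives $f(\lambda')>0$. For some $n$, the global score $X_n$ of two blocks of length $n$ then satisfies $\langle e^{\lambda'X_n}\rangle>1$. By Eq. (7) this average is below 1 when $\lambda'$ is replaced by $\lambda/2$. Hence $\langle e^{\lambda_nX_n}\rangle=1$ for some $0<\lambda_n<\lambda'$.

The scores of successive diagonal blocks form a random walk with steps at most $n$, and $\Sigma$ is at least its maximum. After tilting each step by $e^{\lambda_nX_n}$, the walk has positive drift. It then reaches $S$ within $\min(M,N)/n$ steps with probability tending to one. Undoing the tilt at the hitting time gives

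$$
\Pr\{\Sigma\ge S\}\ge(1-o(1))\,e^{-\lambda_n(S+n)} .
$$

Letting $\lambda'\to\lambda$ in both bounds proves Eq. (9).

## APPENDIX B: THE CONTRIBUTION OF DISTANT COLUMNS

Here we prove Eq. (32). Put $\zeta=\sqrt z$ and note that $1-1/\zeta\ge\tau/3$. On the event (27) we have $z^{g_j(i-1)}\le\zeta^{g_j(i-1)+g_{l-1}(i-1)+V(i,l)}$. Therefore

$$
\overline D_j\le\sum_{l=1}^{j-\ell}\sum_i\big\langle\zeta^{g_j(i-1)}\,\zeta^{g_{l-1}(i-1)}\,\zeta^{V(i,l)}\big\rangle_* .\tag{B1}
$$

For fixed $y$, the first two factors depend on the rows before $i$ and the third on the rows after $i$. The third can thus be averaged separately.

**The average of $\zeta^V$.** Define $\sigma$ and a probability distribution $\pi'$ by

$$
\sigma\,\pi'_a=\langle\zeta^{-w_i}\mathbf 1[x_i=a]\rangle_*=\omega_a(1+\zeta\kappa_a).
$$

Then $\sigma\ge1/\zeta$. Since $\zeta\kappa_a\le K\sqrt p$, we have $\pi_a'=\pi_a[1+O(\sqrt p)]$. Also, for some $C_2\ge1$,

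$$
\frac1\sigma-1=(z-\zeta)\,\frac{\sum_a\omega_a\kappa_a}{\sum_a\omega_a(1+\zeta\kappa_a)}\ge(\zeta-1)\sqrt p\,(1-C_2\sqrt p).
$$

Choose $u'$ by $1/u'=\sqrt p\,(1-2C_2\sqrt p)$, and let $B'=1+(\zeta-1)/u'$. Then

$$
1-\sigma B'\ge\sigma(\zeta-1)\,p\ge p^2 .
$$

Bound the maximum in $V$ by a sum over the number $r=k-i$ of rows. The term $r$ equals $\sigma^r$ times the average of $\zeta$ raised to the largest number of matches between $y_{l+1}\ldots y_j$ and $r$ independent letters of law $\pi'$. We apply Eq. (17) with the roles of the two sequences exchanged and with $(z,u,\pi)$ replaced by $(\zeta,u',\pi')$. This gives

$$
\langle\zeta^{V(i,l)}\rangle_{x,w}\le\sum_{r\ge0}(\sigma B')^r\prod_{t=l+1}^jA'_{y_t}\le p^{-2}\prod_{t=l+1}^jA'_{y_t},\tag{B2}
$$

where

$$
1\le A'_b\le1+(1-1/\zeta)\,u'\sum_{a\sim b}\pi_a' .
$$

**Comparison of growth rates.** From the last line,

$$
\alpha\equiv\sum_b\pi_b\,(A_b')^2\le1+2(1-1/\zeta)\sqrt p\,(1+C\sqrt p).
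$$

Eq. (20) gives $\phi\ge1+(1-K\sqrt p)\sqrt p\,(1-1/\zeta)(\zeta+1)$. Subtracting, and using that $\tau/\sqrt p$ is large by Eq. (18), we find

$$
\phi-\alpha\ge\sqrt p\,\zeta\,(1-1/\zeta)\big[(1-1/\zeta)-C\sqrt p\big]\ge\frac{\sqrt p\,\zeta\tau^2}{18}.
$$

Eq. (18) also gives $\varepsilon/(\sqrt p\,\tau^2)\le CLp/\tau^3\to0$, and $\alpha\to1$ as $p\to0$. So for small $p$,

$$
\log\frac{\phi-\varepsilon}{\alpha}\ge\log\Big(1+\frac{\sqrt p\,\tau^2\zeta}{20}\Big)\ge\sqrt p\,\tau^2\log\Big(1+\frac\zeta{20}\Big)\ge\frac{\sqrt p\,\tau^2(1+\theta)}{C_3},\tag{B3}
$$

where $C_3\ge1$ is an absolute constant.

**Conclusion.** Insert Eq. (B2) into Eq. (B1), and apply the Cauchy–Schwarz inequality jointly to the average and the sum over $i$. The profile $g_{l-1}$ is independent of $y_{l+1},\ldots,y_j$, so

$$
\overline D_j\le p^{-2}\sum_{l=1}^{j-\ell}\big(G_j\,G_{l-1}\,\alpha^{\,j-l}\big)^{1/2}.
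$$

The induction hypothesis and $\phi-\varepsilon\ge1$ give $F_{l-1}\le(\phi-\varepsilon)^{-(j-l)}F_j$. With Eq. (23), $j\le J$ and $j-l\ge\ell$, we obtain

$$
\overline D_j\le\frac{(J+1)^2}{p^3}\Big(\frac{\alpha}{\phi-\varepsilon}\Big)^{\ell/2}F_j\le\frac{(J+1)^2}{p^3}\,e^{-C_0L(1+\theta)/(2C_3)}\,F_j .
$$

Finally, $L(1+\theta)\ge\log(z/p)$ and $J+1\le3(z/p)^3$. Choosing $C_0=24C_3$ yields

$$
z\overline D_j\le9\,(p/z)^3F_j\le p^2F_j ,
$$

which is Eq. (32).

## APPENDIX C: SOLVING FOR THE SIGNIFICANCE PARAMETER

Here we derive Result 2 from Result 1. Let $v_a=q_a/\sqrt p$, which is below 1 for small $p$. Throughout, $\theta=\lambda'(1+\mu)$ and $\theta_*=\lambda_*(1+\mu)$.

**Uniqueness of the root.** The second $\theta$-derivative of $\log[(1+v_ae^{\theta/2})/(1+v_ae^{-\theta/2})]$ is

$$
\frac1{16}\Big[\cosh^{-2}\frac{\log v_a+\theta/2}{2}-\cosh^{-2}\frac{\log v_a-\theta/2}{2}\Big],
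$$

which is positive for $\theta>0$ and $0<v_a<1$. Sums of log-convex functions are log-convex. Hence

$$
f_*(\lambda')=\log\phi(e^\theta)-\lambda'\mu/2
$$

is strictly convex for $\lambda'\ge0$. It vanishes at zero and tends to infinity. It therefore has a positive root, necessarily unique, exactly when

$$
f_*'(0)=(1+\mu)\sum_a\frac{\pi_av_a}{1+v_a}-\frac\mu2<0 .
$$

**A slope estimate.** Assume $\lambda_*\ge2\theta_p$ and put $\lambda_1=\min(\lambda_*,1)$. Define

$$
U(\theta)=\frac{\phi-1}{2\sinh(\theta/2)}=\sum_a\frac{\pi_av_a}{1+v_ae^{-\theta/2}},\qquad r(\lambda')=\frac{e^{\lambda'\mu/2}-1}{2\sinh(\theta/2)},\qquad\Omega=\log\frac Ur .
$$

The function $U$ is nondecreasing and at most $\sqrt p$, and $\Omega(\lambda_*)=0$. We claim that

$$
\Omega'(\lambda')\ge\lambda_1/64\qquad\text{for }|\lambda'-\lambda_*|\le\lambda_1/2 .\tag{C1}
$$

From $t/(1-e^{-t})\le1+t$ we get

$$
\lambda'\,\Omega'(\lambda')\ge\frac\theta2\coth\frac\theta2-1-\frac{\lambda'\mu}{2}.\tag{C2}
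$$

If $\lambda'\ge4$, the right side is at least $\lambda'/2-1\ge\lambda'/4$, and Eq. (C1) follows.

If $\lambda'<4$, then $\lambda_*<5$. Concavity of $1-e^{-t}$ gives

$$
\sqrt p\ge r(\lambda_*)=e^{-\lambda_*/2}\,\frac{1-e^{-\lambda_*\mu/2}}{1-e^{-\theta_*}}\ge e^{-5/2}\frac{\mu}{2(1+\mu)} ,
$$

so $\mu=O(\sqrt p)$. This is much smaller than $\lambda'\ge\theta_p$. Since $t\coth t$ is increasing and is at least $1+t^2/4$ for $0<t\le2$, the right side of Eq. (C2) is at least

$$
\frac{\lambda'^2}{16}-\frac{\lambda'\mu}{2}\ge\frac{\lambda'^2}{32}.
$$

This proves Eq. (C1) in the remaining case.

**The error of the root.** Let $\Delta=C_4\,pL\,e^{-\theta_*/2}/\lambda_1^3$. Both $\Delta/\lambda_1$ and $(1+\mu)\Delta$ are at most $C_4pL/\lambda_1^4\le C_4/L^3$; for the second we used $1+\mu=\theta_*/\lambda_*$ and $\theta_*e^{-\theta_*/2}\le1$.

For small $p$, the points $\lambda'=\lambda_*\pm\Delta$ therefore satisfy $\theta\ge\theta_p$, $\tau\ge\lambda_1/2$ and $e^{-\theta/2}\le2e^{-\theta_*/2}$. At these points Eqs. (20) and (34) give

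$$
\Big|\log\frac{\Phi-1}{\phi-1}\Big|\le\frac{C\,pL\,e^{-\theta_*/2}}{\lambda_1^2}=\frac{C}{C_4}\,\lambda_1\Delta ,
$$

with $C$ independent of $C_4$.

The sign of $f$ is that of $\Omega+\log[(\Phi-1)/(\phi-1)]$. Choosing $C_4>64C$ and using Eq. (C1), we obtain

$$
f(\lambda_*-\Delta)<0<f(\lambda_*+\Delta).
$$

By convexity $|\lambda-\lambda_*|\le\Delta$, which is Eq. (36). Since $\Delta\le\theta_p$ for small $p$, Eq. (35) also holds in this case.

**The vicinity of the transition.** If $\lambda_*<2\theta_p$, then $f_*(2\theta_p)>0$. As the mismatch cost tends to infinity, $f_*(2\theta_p)$ tends to $(2\theta_p+\log p)/2<0$. By continuity there is a mismatch cost $\mu'>\mu$ with $\lambda_*(\mu')=2\theta_p$.

The score (5) is nonincreasing in $\mu$, so $\lambda$ is nondecreasing in $\mu$. The previous case gives $\lambda(\mu)\le\lambda(\mu')\le3\theta_p$. Both $\lambda$ and $\lambda_*$ thus lie in $[0,3\theta_p]$, which completes the proof of Eq. (35).
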